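# Stability of spherically symmetric wave maps via a moving isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Krieger's theorem that large spherically symmetric wave maps $\mathbb R^{1+2}\to\mathbb H^2$ are globally stable. We remove the large solution by a spacetime-dependent isometry of the target and control what remains by one weighted energy estimate. The perturbation need only be small in $H^1\times L^2$.

## 1. Results

Let $\mathbb H=\{\operatorname{Im}z>0\}$ with metric $|dz|^2/(\operatorname{Im}z)^2$ and base point $o=i$. Write $\partial=(\partial_t,\nabla)$. For a map $\Phi$ into $\mathbb H$, put
$$\phi^\Phi=\frac{\partial\Phi}{\operatorname{Im}\Phi},\qquad A^\Phi=\operatorname{Re}\phi^\Phi,\qquad \chi^\Phi=\Delta^{-1}(\partial_1A^\Phi_1+\partial_2A^\Phi_2),\qquad \psi^\Phi=e^{i\chi^\Phi}\phi^\Phi .$$
Up to sign, $\psi^\Phi$ consists of Krieger's derivative components in the Coulomb gauge. Lengths are hyperbolic, so $|\partial\Phi|=|\phi^\Phi|$.

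Fix a smooth spherically symmetric wave map $u$ with compactly supported data of any size.

**Theorem 1.** *There are $\epsilon_0,C>0$, depending only on $u$, with the following property. If smooth data $\Phi[0]$ satisfy*
$$\epsilon:=\|\operatorname{dist}(\Phi,u)(0)\|_2+\|(\phi^\Phi-\phi^u)(0)\|_2\le\epsilon_0,$$
*then they extend to a global smooth wave map, and*
$$\sup_t\|(\psi^\Phi-\psi^u)(t)\|_2\le C\epsilon .$$

For $\mu>0$, let $\epsilon'=\|\Phi[0]-u[0]\|_{H^{1+\mu}\times H^\mu}$. If $\epsilon'$ is small, then $\epsilon\lesssim\epsilon'$. So Theorem 1 contains the main theorem of [K2] (Theorem 1.3, made precise in §3.1 there) and adds the endpoint $\mu=0$. We also prove the closeness in subcritical norms mentioned in the abstract and a footnote of [K2].

**Theorem 2.** *For each $\mu>0$ there is $\delta_0=\delta_0(u,\mu)>0$ such that, if $\epsilon'$ is small enough,*
$$\sup_t\|(\psi^\Phi-\psi^u)(t)\|_{H^\delta}\lesssim(\epsilon')^{1-\delta/\delta_0}\qquad(0\le\delta<\delta_0).$$

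A remark within the proof in [K2] asserts a linear rate for small $\delta>0$ as well. That refinement is not part of the stated theorem, and we do not claim it.

**Previous work.** Christodoulou and Tahvildar-Zadeh [CT] proved global regularity and decay of $u$. The small-energy theory is due to Tao [T1], Krieger [K1] and Tataru [Ta]. Krieger's stability proof [K2] enlarges the null-frame spaces, proves Moser estimates in them, and extracts time decay from trilinear and quintilinear estimates by wave packet decompositions. Global regularity for all large data was later proved by Sterbenz–Tataru [ST1, ST2], Krieger–Schlag [KS] and Tao [T2], by much longer arguments. I know of no earlier proof of the stability theorem that avoids estimates in null-frame spaces.

**What is new.** We quote only two facts about wave maps: the decay of $u$ and the statement of the small-energy theorem. The proof in [K2] also rests on the radial decay and the small-energy theory. Some small-energy input is unavoidable, since for constant $u$ Theorem 1 implies small-energy regularity by scaling. Everything else in the proof of Theorem 1 is elementary.

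We write $\Phi=gw$, where $g(t,x)$ is an isometry of $\mathbb H$ built from $u$. Isometries preserve the equation, so $w$ is a wave map with a force containing *no term quadratic in $\partial w$*. This removes the need for multilinear estimates. The leading coefficients of the force vanish when $w$ lies at the point where $g$ is centred. We centre $g$ at a smoothed copy of the trace of $\Phi$ on the light cone, which makes the force integrable in time.

We use several classical devices: Alinhac's ghost weight [A], Schoen–Uhlenbeck mollification, the Cronström gauge, a Brezis–Gallouët argument, passage to a compact quotient as in [ST2], and Alekseev's variation of constants.

## 2. Tools

By the symmetries of the problem, we may prescribe the data at $t=1$, consider only $t\ge1$, and assume $u[1]=(o,0)$ for $|x|\ge\frac12$. Constants may depend on $u$. Set
$$r=|x|,\quad q=t-r,\quad L=\partial_t+\partial_r,\quad D_t=\{r\le t\},\quad m=t^{-1/2}(1+q)^{-3/4}1_{D_t}.$$
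Then $\|m(t)\|_2\lesssim1$, and $m\gtrsim t^{-5/4}$ on $D_t$. Also $u=o$ for $q\le\frac12$. We write $\langle f\rangle_r$ for the mean of $f$ on the circle of radius $r$, and $\Box=\partial^\alpha\partial_\alpha=-\partial_t^2+\Delta$.

### The two quoted theorems

**Decay** [CT]. On $D_t$,
$$|\partial u|\lesssim t^{-1/2}(1+q)^{-1},\qquad |Lu|+|r^{-1}\partial_\theta u|\lesssim t^{-3/2}.\tag{1}$$
The first bound shows that $u\to o$ along outgoing null rays. Integrating the second then gives $\operatorname{dist}(u,o)\lesssim t^{-1/2}$. Symmetry enters only through (1), so our proof also covers the geodesic wave maps with compactly supported data treated in [K2].

**Small energy** ([Ta], as stated in Theorem 1.1 of [ST1] and of [ST2]). Fix a compact quotient $M$ of $\mathbb H$, isometrically embedded in a Euclidean space. Smooth compactly supported $M$-valued data of small energy have a global smooth solution $W$, and
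$$\int[W(t)]_{C^{1/8}}^8\,dt\lesssim1.\tag{2}$$
Indeed, the solution norm there includes the Strichartz norm $(\sum_\lambda\lambda^{1/4}\|P_\lambda W\|_{L^8_tL^\infty_x}^2)^{1/2}$, where $P_\lambda$ are the dyadic frequency projections. For small $\sigma>0$, two such solutions also satisfy
$$\sup_t\|\partial(W-W')(t)\|_{\dot H^{-\sigma}}\lesssim_\sigma\|\partial(W-W')(t_0)\|_{\dot H^{-\sigma}}.\tag{3}$$
We use (3) only for Theorem 2. A hat will denote projection from $\mathbb H$ to $M$.

### Elementary estimates

**Lemma 1 (ghost weight).** *Let $w$ be a smooth map into $\mathbb H$ or a Euclidean space, constant for large $|x|$, with covariant d'Alembertian $F$. Put*
$$E=\|\partial w\|_2,\qquad E_L=\|(1+q)^{-5/8}Lw\|_{L^2(D_t)}.$$
*If $\|F\|_2\le k_0+k_1E+k_2E_L$ on $[1,T]$, then*
$$\sup E+\|E_L\|_{L^2_t}\le C(\|k_1\|_{L^1_t},\|k_2\|_{L^2_t})\,\big(E(1)+\|k_0\|_{L^1_t}\big).$$

*Proof.* Multiply the energy identity by $\omega=1+(1+q_+)^{-1/4}$. Since $\frac12|\partial w|^2+\langle w_t,w_r\rangle\ge\frac12|Lw|^2$,
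$$\frac d{dt}\int\frac\omega2|\partial w|^2+\frac18E_L^2\le2\|F\|_2E.$$
Apply Cauchy–Schwarz and Gronwall. ∎

Trudinger's inequality gives $\|e^{K|f|}-1\|_{L^n}\lesssim_{K,n}\|f\|_{H^1}$ for $2\le n<\infty$ when $\|f\|_{H^1}\lesssim1$. We need a weighted version.

**Lemma 2.** *Let $\|f\|_*=\|\nabla f\|_{L^2(D_t)}+|\langle f\rangle_t|$. If $\|f\|_*\lesssim1$, then for every $K$, uniformly in $t$,*
$$\|m(e^{K|f|}-1)\|_2\lesssim_K\|f\|_*.$$

*Proof.* The $\dot H^{1/2}$ trace bound and Hausdorff–Young give $\|f-\langle f\rangle_r\|_{L^n(d\theta)}\lesssim\sqrt n\,\|f\|_*$ on each circle. Also $|\langle f\rangle_r|\lesssim(1+\sqrt{\log(t/r)})\|f\|_*$. Since $(r/t)\log^{n/2}(t/r)\le n^{n/2}$, integration in $r$ gives $\|f\|_{L^n(m^2dx)}\lesssim\sqrt n\,\|f\|_*$. Sum the exponential series. ∎

We use Poincaré's inequality in the following form. Let $\Omega$ be convex, of diameter $O(\ell)$, and contain a disc of radius $\ell$. For $\gamma:\Omega\to\mathbb H$ there is $z_0$ with
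$$\|\operatorname{dist}(\gamma,z_0)\|_{L^2(\Omega)}\lesssim\ell\,\|\nabla\gamma\|_{L^2(\Omega)}.\tag{4}$$
To see this, integrate along segments and take for $z_0$ a suitable value of $\gamma$. The affine isometries $z\mapsto az+b$ preserve $\phi$ and commute with Euclidean averages, so we may normalise $z_0=o$. Note that $|z-o|\le e^{\operatorname{dist}(z,o)}-1$.

For a spatial cutoff $0\le\zeta\le1$, the map $\Phi^\zeta=\zeta\Phi+(1-\zeta)o$ satisfies
$$\phi^{\Phi^\zeta}=c_1\phi^\Phi+c_2,\qquad c_1=\frac{\zeta\operatorname{Im}\Phi}{\operatorname{Im}\Phi^\zeta}\in[0,1],\qquad c_2=\frac{(\Phi-o)\,\partial\zeta}{\operatorname{Im}\Phi^\zeta},\tag{5}$$
and $|c_2|\le(e^{2\operatorname{dist}(\Phi,o)}-1)|\nabla\zeta|$.

**Lemma 3.** *If $\Phi[t]$ has sufficiently small energy on $B(x,4\tau)$, then the solution exists smoothly on $[t,t+\tau]\times B(x,2\tau)$. There $\hat\Phi$ agrees with a global small-energy solution.*

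*Proof.* Normalise by (4) and take $\zeta=1$ on $B(x,3\tau)$, supported in $B(x,4\tau)$. By (5) and Trudinger's inequality, $\Phi^\zeta[t]$ has small energy. Solve in $M$, lift to $\mathbb H$, and use finite speed of propagation. ∎

## 3. The moving isometry

Until the end of §5, assume $\Phi[1]=(o,0)$ outside a compact set. Let $[1,T_*)$ be the lifespan of the smooth solution.

### The centre

Define $\gamma(y)=\Phi(|y|,y)$ for $1\le|y|<T_*$, and $\gamma(y)=\Phi(1,y/|y|^2)$ for $|y|\le1$. The Dirichlet energy of the first piece is the energy flux through the cone $r=t$. The energy of each piece is therefore at most the initial energy in $r\ge1$, and
$$\|\nabla\gamma\|_2\lesssim\epsilon .$$
Let $\ell=t^{15/16}$, and fix a mollifier $\varphi\ge0$ supported in the unit disc. For $x\in D_t$ set
$$p(t,x)=\int\gamma\big((1-\ell/t)x+\ell y\big)\varphi(y)\,dy\in\mathbb H,\qquad b(t)=\|\nabla\gamma\|_{L^2(t-3\ell\le|y|\le t)}.$$

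**Lemma 4.** *We have $b\lesssim\epsilon$ and $\int b^2\,dt/\ell\lesssim\epsilon^2$. Moreover:*

1. *$|\partial^j\phi^p|\lesssim_j\epsilon\ell^{-1-j}$ and $\|\partial p\|_{L^2(D_t)}\lesssim\epsilon$. Where $q\le\ell$, also $|\partial p|\lesssim b/\ell$.*
2. *$\int dt\int_{|x|=t-q}|\partial p|^2\lesssim\epsilon^2$ for each fixed $q\ge0$.*
3. *On each arc of $\partial D_t$ of length $\ell$, the mean of $\operatorname{dist}(\Phi,p)^2$ is $O(b^2)$.*

*Proof.* The average defining $p(t,x)$ takes place in $\Omega=D_t\cap B(x,2\ell)$. Put $a=\|\nabla\gamma\|_{L^2(\Omega)}$ and normalise by (4). By Trudinger's inequality, the mean of $|\gamma-o|$ on $\Omega$ is $O(a)$. Differentiating the kernel gives
$$\operatorname{dist}(p,o)\lesssim a,\qquad|\partial^j\phi^p|\lesssim a\,\ell^{-1-j}\quad\text{at }(t,x).$$
We have $a\le b$ when $q\le\ell$. The integral bounds follow by Fubini, since $\int_{|t-t_0|\le3\ell(t)}dt/\ell(t)\lesssim1$ uniformly in $t_0$. For (3), take $x$ to be the midpoint of the arc and apply the trace inequality on $\Omega$ to $\operatorname{dist}(\gamma,o)$. Along the arc $p$ varies by $O(b)$. ∎

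### The frame

Identify $\mathbb H$ with the hyperboloid in $\mathbb R^{2,1}$, so that isometries are matrices. Let $\Pi_z$ be the orthogonal projection onto $T_z\mathbb H$. The wave map equation is $\Pi_\Phi\Box\Phi=0$. We use three families of isometries:

- $R_\vartheta=e^{\vartheta J}$, the rotation about $o$;
- $h(z)$, the boost taking $o$ to $z$;
- $s(z)$, the affine isometry taking $o$ to $z$, so that $\phi^\Phi=s(\Phi)^{-1}\partial\Phi\in T_o\mathbb H=\mathbb C$.

The Lie algebra is $\mathbb RJ\oplus\mathfrak p$, where $\mathfrak p$ consists of the infinitesimal boosts. These satisfy
$$\Pi_oP\,\Pi_o=0,\qquad[P,P']\,o=0\qquad(P,P'\in\mathfrak p).\tag{6}$$
The $J$-component of $s(p)^{-1}\partial s(p)$ is $A^p$, and its $\mathfrak p$-component has size $|\partial p|$.

On the solid cone define $\vartheta$ by
$$(t\partial_t+r\partial_r)\vartheta=-(tA^p_0+rA^p_r),\qquad\vartheta|_{t=1}=0,$$
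and put $G=s(p)R_\vartheta$ and $\Gamma=G^{-1}\partial G$. Thus $G$ is a frame at $p$ which is parallel along rays from the spacetime origin. The $J$-component $\xi=A^p+\partial\vartheta$ of $\Gamma$ satisfies
$$\xi_L=(q/t)\,\xi_r .\tag{7}$$
Integrating Lemma 4(1) along rays gives $|\partial^j\vartheta|\lesssim\epsilon t\ell^{-1-j}$. Hence
$$|\vartheta|\lesssim\epsilon t^{1/16},\qquad|\partial\vartheta|+|\Gamma|\lesssim\epsilon t^{-7/8},\qquad|\partial\Gamma|\lesssim\epsilon t^{-7/4}.\tag{8}$$

### Removing the large solution

Write $h=h(u)$ and define
$$g=GhG^{-1},\qquad w=g^{-1}\Phi,\qquad F=\Pi_w\Box w.$$
Since $g=I$ for $q\le\frac12$, we extend it by $I$ outside the cone. There $w=\Phi$ and $F=0$. Inside the cone put
$$v=G^{-1}w,\qquad\rho=\operatorname{dist}(v,o)=\operatorname{dist}(w,p)=\operatorname{dist}(\Phi,Gu),\qquad\beta=e^{K\rho}-1,$$
where $K$ is a large absolute constant. Note that $\rho=\operatorname{dist}(\Phi,p)+O(t^{-1/2})$.

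The hyperboloid coordinates of $z$ and the entries of $\Pi_z$ and $s(z)^{\pm1}$ are polynomials in $\operatorname{Re}z$ and $(\operatorname{Im}z)^{\pm1}$. They and their derivatives thus grow at most exponentially in $\operatorname{dist}(z,o)$. Consequently, replacing $v$ by $o$ in the coefficients below costs $O(\beta)$.

**Lemma 5.** *We have*
$$\phi^\Phi=\mathcal R\phi^w+Y,\qquad|\mathcal R|=1,\qquad|Y-e^{i\vartheta}\phi^u|\lesssim m(\beta+\epsilon),\tag{9}$$
*and, on $D_t$,*
$$|F|\lesssim m(\beta+t^{-1/2})\big(|Lw|+|\partial p|\big)+t^{-3/2}m\beta+(1+\beta)\big(t^{-5/4}|\partial w|+\epsilon t^{-9/4}\big).\tag{10}$$

*Proof.* Let $\mathcal D=\partial+[\Gamma,\cdot\,]$, so that $\partial g=G(\mathcal Dh)G^{-1}$. From $|h-I|\lesssim t^{-1/2}$ and (8),
$$\mathcal Dh=\partial h+O(\epsilon t^{-11/8}),\qquad\mathcal D^\alpha\mathcal D_\alpha h=\Box h+2[\Gamma^\alpha,\partial_\alpha h]+O(\epsilon t^{-9/4}).\tag{11}$$

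Apply $s(\Phi)^{-1}$ to $\partial\Phi=g\,\partial w+G(\mathcal Dh)v$, using $s(s(p)z)=s(p)s(z)$. With $R=R_\vartheta$, this gives the identity in (9), where
$$\mathcal R=s(Rhv)^{-1}RhR^{-1}s(Rv),\qquad Y=s(Rhv)^{-1}R(\mathcal Dh)v.\tag{12}$$
The isometry $\mathcal R$ fixes $o$, so it acts on $T_o\mathbb H$ as a unit complex number.

Replacing $\mathcal Dh$ by $\partial h$ and $v$ by $o$ changes $Y$ by $O(m(\beta+\epsilon))$. The result is $s(Ru)^{-1}Rs(u)\phi^u$. The smooth function $s(Ru)^{-1}Rs(u)-R$ vanishes when $R=I$ and when $u=o$. It is therefore $O(|\vartheta|t^{-1/2})=O(\epsilon)$. This proves (9).

Next put $X=G^{-1}\partial w\in T_v\mathbb H$. Expanding $\Pi_\Phi\Box(gw)=0$ gives the exact formula
$$-G^{-1}F=2\Pi_vh^{-1}(\mathcal D^\alpha h)X_\alpha+\Pi_vh^{-1}(\mathcal D^\alpha\mathcal D_\alpha h)v .$$
By (1), $\partial_\alpha h=h_t\,\partial_\alpha q+O(t^{-3/2})$. Contraction with $\partial^\alpha q$ picks out minus the $L$-component. The $J$-component of $\Gamma_L$ is negligible, because (1), (7) and (8) give $|\xi_L||h_t|\lesssim\epsilon t^{-19/8}$. Finally, $h_t=P+O(t^{-1/2}m)$ with $P\in\mathfrak p$ and $|P|\lesssim m$.

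Using (11), we find that up to errors allowed in (10),
$$G^{-1}F=2(\Pi_vP\,\Pi_v)X_L+2\Pi_v[\Gamma_L^{\mathfrak p},P]v-\Pi_vh^{-1}(\Box h)v .$$
All three coefficients vanish at $v=o$. For the first two this is (6). For the third it is the equation $h^{-1}\Pi_u\Box u=0$. Also $|\Box h|\lesssim t^{-3/2}m$ by (1), since in coordinates $\Box h$ is a bounded combination of the null forms $\partial^\alpha u^a\partial_\alpha u^b$. The three terms are therefore $O(m\beta|Lw|)$, $O(m\beta|\partial p|)$ and $O(t^{-3/2}m\beta)$. ∎

## 4. Global existence

Let $E$ and $E_L$ be the norms of $w$ from Lemma 1, and put $c=1/200$.

**Proposition 6.** *If $\epsilon$ is small, then $T_*=\infty$ and*
$$E(t)+\|m\beta(t)\|_2\lesssim\epsilon,\qquad\int_T^{2T}\|F\|_2\,dt\lesssim\epsilon T^{-c}.$$

*Proof.* **Step 1: the initial energy.** Parallel transport along a geodesic turns the frame $s(z)$ by at most the length of the geodesic. Hence
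$$|\nabla\operatorname{dist}(\Phi,u)|\le|\phi^\Phi-\phi^u|+\operatorname{dist}(\Phi,u)|\phi^u|,$$
and $\|\operatorname{dist}(\Phi,u)(1)\|_{H^1}\lesssim\epsilon$. At $t=1$ the map $p$ is constant. By Lemma 4(3) and the trace inequality, it lies within $O(\epsilon)$ of $o$. So $\rho\le\operatorname{dist}(\Phi,u)+O(\epsilon)$ at that time. Trudinger's inequality and (9) give $E(1)\lesssim\epsilon$.

Now assume $E\le\epsilon_1$ on $[1,T_1]\subset[1,T_*)$, where $\epsilon_1$ is a small constant depending only on $u$. Write $I=[T,2T]\cap[1,T_1]$.

**Step 2: local smallness.** Since $w=\Phi$ on $\partial D_t$, Lemma 4 gives $\|\rho\|_*\lesssim E+\epsilon$. By Lemma 2,
$$\|m\beta\|_2\lesssim E+\epsilon.\tag{13}$$
On any disc $B$ of radius $4\eta t$ we have $\int_Bm^2\lesssim\eta$. So (9) gives
$$\|\partial\Phi(t)\|_{L^2(B)}\lesssim\epsilon_1+\epsilon+\sqrt\eta .$$
Fix $\epsilon_1$ and $\eta$ so that Lemma 3 applies. In particular, $\Phi$ extends smoothly to time $(1+\eta)T_1$.

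Let $N(t)$ be the best constant in
$$\min\{1,\operatorname{dist}(\Phi(t,x),\Phi(t,y))\}\le N(t)|x-y|^{1/8}\qquad(x,y\in D_t).$$
If the projection of a path to $M$ has small diameter, the path itself has comparable diameter. Cover the part of the cone over $I$ by boundedly many cylinders from Lemma 3. Pairs with $|x-y|\gtrsim\eta t$ contribute only $O(t^{-1/8})$ to $N$. Thus (2) gives
$$\int_IN^8\,dt\lesssim1.\tag{14}$$

**Step 3: pointwise bounds for $\beta$.** By the definition of $N$, we have $\rho\ge\max\rho-O(1)$ on a subset of $D_t$ of area $\gtrsim(2+N)^{-16}$. Lemma 2 gives $\int_{D_t}e^{n\rho}\lesssim_nt^{5/2}$ for every $n$. Taking $n$ large, we obtain
$$\Lambda(t):=1+\max_{D_t}\beta\lesssim_\nu(t+N)^\nu\qquad\text{for every }\nu>0.\tag{15}$$

By Lemma 4(3), each point with $q\le\ell$ lies within $2\ell$ of a point of $\partial D_t$ where $\operatorname{dist}(\Phi,p)\lesssim b$. With Lemma 4(1), this gives
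$$\min(1,\rho)\lesssim b+N\ell^{1/8}+t^{-1/2}\qquad(q\le\ell).$$
Since $\beta\lesssim\Lambda\min(1,\rho)$, it follows that
$$k(t):=t^{-1/2}\max_{D_t}\frac{\beta+t^{-1/2}}{(1+q)^{1/8}}\lesssim t^{-1/2}\Lambda\,\big(b+N\ell^{1/8}+\ell^{-1/8}\big).$$
By Lemma 4 and (14), the last factor has norm $O(T^{-1/128})$ in $L^8(I,dt/t)$. Hölder's inequality and (15) now give
$$\|k\|_{L^2(I)}+\|t^{-5/4}\Lambda\|_{L^1(I)}\lesssim T^{-c}.\tag{16}$$

**Step 4: the energy estimate.** Let $\mathcal P=\|(1+q)^{-5/8}\partial p\|_{L^2(D_t)}$. Lemma 4(2) gives $\|\mathcal P\|_{L^2_t}\lesssim\epsilon$. By (10) and (13),
$$\|F\|_2\lesssim k\,(E_L+\mathcal P)+t^{-5/4}\Lambda\,(E+\epsilon).\tag{17}$$
The bounds (16) sum over dyadic $T$. So Lemma 1 yields $\sup E+\|E_L\|_{L^2_t}\lesssim\epsilon$, uniformly in $T_1$.

For small $\epsilon$ this improves the assumption $E\le\epsilon_1$. By continuity the bound holds on $[1,T_*)$, and Step 2 then forces $T_*=\infty$. The other assertions follow from (13), (16) and (17). ∎

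## 5. The Coulomb phase

Proposition 6 and (9) give $\|\phi^\Phi-e^{i\vartheta}\phi^u\|_2\lesssim\epsilon$. We now show that the Coulomb gauge cancels the phase $\vartheta$.

The form $\operatorname{Re}dz/\operatorname{Im}z$ has length one, and its differential is the area form. Given maps $z_0,z_1$ into $\mathbb H$, let $f$ be its integral along the geodesic from $z_0$ to $z_1$. Stokes' theorem and the convexity of the length of Jacobi fields give
$$A^{z_1}-A^{z_0}=df+Z,\qquad|f|\le\operatorname{dist}(z_0,z_1),\qquad|Z|\lesssim\operatorname{dist}(z_0,z_1)\big(|dz_0|+|dz_1|\big).\tag{18}$$
Put $\bar\gamma(x)=p(|x|,x)$. By Lemma 4, on $\{r\ge1\}$,
$$\|\nabla\bar\gamma\|_2+\|r^{-1}\operatorname{dist}(\gamma,\bar\gamma)\|_2+\sup_r\langle\operatorname{dist}(\gamma,\bar\gamma)\rangle_r\lesssim\epsilon.\tag{19}$$
Define $\vartheta_0(t)=\langle\vartheta(t)\rangle_t$ and $\chi_0(t)=\langle\chi^\Phi(t)\rangle_t$. Since $A-\nabla\chi$ is divergence free and $\chi\to0$ at infinity,
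$$\chi_0(t)=-\int_t^\infty\langle A^\Phi_r(t)\rangle_r\,dr,\qquad\langle\chi^u(t)\rangle_t=0.\tag{20}$$

**Step 1: $\vartheta$ is nearly constant.** Pull $\xi$ back to the cone $r=t$. Its radial component vanishes by (7), and its angular component vanishes at $r=1$. Its differential is the pullback of the area form by $\bar\gamma$. Hence $\int_{|x|=r}|\xi|\lesssim\epsilon^2$ for all $r\ge1$.

For $t\ge2$, use (19) to choose $r\in[t/2,t]$ with $\int_{|x|=r}|\nabla\bar\gamma|\lesssim\epsilon$. On that circle of the cone, $\vartheta$ oscillates by $O(\epsilon)$. Integrating $|L\vartheta|\le|\nabla\bar\gamma|$ from $r$ to $t$ gives $\|\vartheta-\vartheta_0\|_{L^2(d\theta)}\lesssim\epsilon$ on $\partial D_t$. For $t\le2$ this follows directly from (8).

Moving inward changes $\vartheta$ by $O(\epsilon qt^{-7/8})$, and $\|mq\|_2\lesssim t^{3/4}$. So $\|m(\vartheta-\vartheta_0)\|_2\lesssim\epsilon$, and
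$$\|\phi^\Phi-e^{i\vartheta_0}\phi^u\|_2\lesssim\epsilon.\tag{21}$$

**Step 2: $\chi^\Phi-\chi^u$ is nearly constant.** In the half-plane coordinate, $\phi^u=\partial u+O(t^{-1/2}m)$. Let $f=\operatorname{Re}[(e^{i\vartheta_0}-1)(u-o)]$. By (8) and (21),
$$|f|\lesssim\epsilon,\qquad\|A^\Phi-A^u-\nabla f\|_2\lesssim\epsilon$$
for the spatial components. Hence $\|\nabla(\chi^\Phi-\chi^u-f)\|_2\lesssim\epsilon$. Since $f=0$ on $\partial D_t$, Lemma 2 gives
$$\|m(\chi^\Phi-\chi^u-\chi_0)\|_2\lesssim\epsilon.\tag{22}$$

**Step 3: the two constants cancel.** We have $\vartheta_0'=-\langle A_r^{\bar\gamma}\rangle_t$. Differentiating (20) gives
$$\chi_0'=\langle A^\gamma_r\rangle_t-\int_t^\infty\langle\partial_tA^\Phi_r-\partial_rA^\Phi_0\rangle_r\,dr .$$
By (18) and (19), $\int_1^t\langle A^\gamma_r-A^{\bar\gamma}_r\rangle_r\,dr=O(\epsilon)$. Applying (18) to $o$ and $\Phi(1)$ in (20) gives $\chi_0(1)=O(\epsilon)$. Therefore
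$$|\chi_0+\vartheta_0|\lesssim\epsilon+\iint_{1\le t\le r}|\Phi_t\wedge\Phi_r|\,\frac{dx\,dt}r .$$

Foliate this region by the spacelike cones $t=\kappa r$, $0<\kappa<1$, so that $dt/r=d\kappa$. The energy flux through each cone is at most the initial energy in $r\ge1$, which is $O(\epsilon^2)$. The flux density with respect to $dx$ is
$$\tfrac12|\partial\Phi|^2+\kappa\langle\Phi_t,\Phi_r\rangle\ge\tfrac12|\Phi_t+\kappa\Phi_r|^2+\tfrac12(1-\kappa^2)|\Phi_r|^2\ge\sqrt{1-\kappa^2}\,|\Phi_t\wedge\Phi_r|.$$
As $(1-\kappa^2)^{-1/2}$ is integrable, the double integral is $O(\epsilon^2)$. Thus $|\chi_0+\vartheta_0|\lesssim\epsilon$.

Combining this with (21) and (22),
$$\|\psi^\Phi-\psi^u\|_2\lesssim\epsilon+\|m(\chi^\Phi+\vartheta_0-\chi^u)\|_2\lesssim\epsilon .$$

**Data without compact support.** Apply (5) with $\zeta(x/n)$, where $\zeta$ is a bump function equal to $1$ near the origin. For large $n$, the cut-off data are $O(\epsilon)$-close to $u[1]$. Their solutions $\Phi_n$ eventually agree on each compact set, and so define a global smooth solution $\Phi$.

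At a fixed time, $\operatorname{dist}(\Phi_n,o)$ is bounded in $H^1$ by conservation of energy. By (18) with $z_0=o$,
$$\chi^{\Phi_n}=f_n+\Delta^{-1}\operatorname{div}Z_n,$$
with $f_n$ bounded in $L^4$ and $Z_n$ bounded in $L^{4/3}$. The kernel of $\Delta^{-1}\operatorname{div}$ is in $L^4$ near infinity. So $\chi^{\Phi_n}$ converges pointwise to $\chi^\Phi$, the unique $L^4$ solution of $\Delta\chi=\operatorname{div}A^\Phi$. Fatou's lemma completes the proof of Theorem 1. ∎

## 6. Subcritical norms

We prove Theorem 2, assuming as we may that $\mu\le\frac14$. It suffices to show $\sup_t\|\psi^\Phi\|_{H^{\delta_0}}\lesssim1$. This bound then also holds for $\Phi=u$, and we interpolate with Theorem 1. By the approximation above, we may assume compact support.

We use the standard product estimate
$$\|af\|_{\dot H^\delta}\lesssim(\|a\|_\infty+\|\nabla a\|_2)\|f\|_{\dot H^\delta}\qquad(0\le\delta<1).\tag{23}$$
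For maps of bounded energy, it shows that $\phi^\Phi$, $\psi^\Phi$ and $\partial\hat\Phi$ have comparable $H^\delta$ norms.

**Step 1: polynomial growth.** Small-energy solutions propagate $\|\partial W\|_{\dot H^\mu}$ up to a constant. To see this, apply (3), with a fixed small $\sigma$, to $W$ and $W(\cdot+y)$. Then square and integrate against $|y|^{-2-2\mu-2\sigma}dy$.

For the cutoff in Lemma 3, rescaled to $\tau=1$, Trudinger's inequality gives $\|\nabla c_1\|_2+\|c_2\|_{W^{1,4/3}}\lesssim1$. Since $W^{1,4/3}\subset H^{1/2}$, the local solutions started at time $t$ in §4 satisfy
$$\|\partial W\|_{L^\infty H^\mu}\lesssim1+\|\phi^\Phi(t)\|_{H^\mu}.$$
Boundedly many of them cover $[t,(1+\eta)t]\times D_{3t}$. Outside the light cone, $\hat\Phi$ is a single small-energy solution, obtained by cutting off $\Phi[1]$ in $\frac12<r<1$. A partition of unity and iteration in time give
$$\|\phi^\Phi(t)\|_{H^\mu}\lesssim t^{C_1}\tag{24}$$
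for some $C_1=C_1(u,\mu)\ge1$. In particular $[\hat\Phi(t)]_{C^\mu}\lesssim t^{C_1}$. The proof of (15) then gives $e^\rho\lesssim_\nu t^\nu$ for every $\nu>0$.

**Step 2: comparison of $\Phi$ and $w$.** In normal coordinates at $o$, the Christoffel symbols along $u$ are $O(t^{-1/2})$. So $V=\partial u$ satisfies
$$|\Box V|\lesssim t^{-3/2}m^2+t^{-1/2}m|LV|+t^{-2}|\partial V|.$$
Lemma 1 gives $\|\partial^2u\|_2\lesssim1$. With (8), this yields $\|\nabla\mathcal Dh\|_2\lesssim1$. Also $|\mathcal Dh|\lesssim m$.

By (12), $Y=\mathcal M\,\mathcal Dh$, where the linear map $\mathcal M$ depends on $(R,u,v)$. From (8), $|\nabla v|\lesssim|\nabla w|+e^\rho|\Gamma|$ and $e^\rho\lesssim t^\nu$, we get $\|\nabla\mathcal M\|_{L^2(D_t)}\lesssim t^{1/4}$. Since $\mathcal R=1$ when $u=o$, the derivatives of $\mathcal R$ in $R$ and $v$ carry an extra factor $t^{-1/2}$. Hence
$$\|\nabla\mathcal R\|_2\lesssim\|m(1+\beta)\|_2+t^{-1/4}\lesssim1.$$

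Let $\delta_yf=f(\cdot+y)-f$ with $|y|\le\frac14$, and recall that $\mathcal Dh=0$ for $q\le\frac12$. By Cauchy–Schwarz and Lemma 2,
$$\|\delta_yY\|_2\lesssim t^{-1/2}|y|\,\|\nabla\mathcal M\|_{L^2(D_t)}+\|\delta_y\mathcal Dh\|_2^{1/2}\,\big\|m|\mathcal M|^2\big\|_2^{1/2}\lesssim|y|^{1/2}.$$
So $Y$ is bounded in $H^\mu$. Now (9) and (23) give
$$1+\|\phi^\Phi\|_{H^\delta}\simeq1+\|\partial\hat w\|_{H^\delta}\qquad(0\le\delta\le\mu).\tag{25}$$

**Step 3: a uniform bound.** Let $\sigma>0$ be small, with $\sigma\le c\mu/(8C_1)$. Let $W_\tau$ be the small-energy wave map with $W_\tau[\tau]=\hat w[\tau]$. The difference $\hat w-W_\tau$ is smooth and has compact spatial support. It vanishes to first order at time $\tau$, and its second time derivative there is $-\hat F$. By (3), as $\tau'\to\tau$,
$$\|\partial(W_{\tau'}-W_\tau)(t)\|_{\dot H^{-\sigma}}\lesssim|\tau'-\tau|\,\|\hat F(\tau)\|_{\dot H^{-\sigma}}+o(|\tau'-\tau|).$$
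Since $F(\tau)$ is supported in $D_\tau$, Sobolev embedding gives $\|\hat F(\tau)\|_{\dot H^{-\sigma}}\lesssim\tau^\sigma\|F(\tau)\|_2$. Integrating in $\tau$ and using Proposition 6,
$$\|\partial(\hat w-W_T)(t)\|_{\dot H^{-\sigma}}\lesssim T^{-c/2}\qquad(t\ge T).$$

By (24), (25) and the propagation in Step 1, $\partial W_T$ is $O(T^{C_1})$ in $H^\mu$ at all times. The same bound holds for $\partial\hat w(t)$ when $t\le T$. Thus, for all $t,T,\lambda\ge1$,
$$\|P_\lambda\partial\hat w(t)\|_2\lesssim\lambda^{-\mu}T^{C_1}+\lambda^\sigma T^{-c/2}.$$
Taking $T=\lambda^{\mu/(2C_1)}$ makes the right side $O(\lambda^{-\sigma})$. So $\partial\hat w$ is uniformly bounded in $H^{\delta_0}$ with $\delta_0=\sigma/2$. By (25) and (23), so is $\psi^\Phi$. ∎
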